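\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\mH{\mathbb H}
\def\ls{\mathcal{LS}}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cI{\mathcal I}
\def\cC{\mathcal C}
\def\cB{\mathcal B}
\def\id{\mathrm{id}}
\def\pt{\mathrm{pt}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}
\subjclass[2020]{37B30, 57Q10, 47H11}
\keywords{Conley index, $\ls$-flows, continuation, Whitehead torsion.}
\title[A converse to the continuation principle]{A converse to the continuation principle for the Conley index in Hilbert spaces}
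\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify $\ls$-flows on a Hilbert space up to continuation in an arbitrary isolating neighborhood $U$. The complete invariant consists of a simple homotopy refinement of the Conley index over the interior of $U$, together with the Leray--Schauder degrees on the bounded components of the complement of $U$. All values of the invariant occur. For strongly indefinite flows and convex $U$ the continuation classes correspond bijectively to finite spectra. For other $U$, Whitehead torsion can detect invariant sets whose Conley index is trivial. The proof rests on a stable answer to Conley's converse question in finite dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The Conley index does not change under continuation, so a complicated flow may be replaced by a simpler one before the index is computed. Conley asked to what extent the converse holds, that is, whether isolated invariant sets with equal indices are related by continuation~\cite[p.~83]{conley}. In this paper we answer this question for $\ls$-flows, the flows on a Hilbert space generated by compact perturbations of a fixed selfadjoint operator.

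For these flows G\c{e}ba, Izydorek and Pruszko~\cite{gip} defined a Conley index with values in stable homotopy types, cf.\ also~\cite{khandhawit}. Izydorek, Rot, Starostka, Styborski and Vandervorst~\cite{irssv} proved the continuation principle for the $E$-cohomological Conley index and showed that local Morse homology computes it. These theorems give necessary conditions for two flows to be related by continuation. The sufficient conditions known to us concern special situations. Reineck~\cite{reineck1,reineck2} continued finite-dimensional flows to gradient flows and, under further hypotheses, to gradient flows with the minimal number of critical points; the first result is extended to $\ls$-flows in~\cite{irssv}. Jongeneel~\cite{jongeneel} and Kvalheim~\cite{kvalheim} treated Conley's question for asymptotically stable equilibria. For proper gradient vector fields, Starostka~\cite{starostka} asked whether Morse cohomology is a complete invariant and which values it takes.

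A converse to the continuation principle in an isolating neighborhood $U$ meets three obstacles. The first is that cohomology forgets part of the homotopy type of the index, and that the homotopy type forgets the position of the invariant set in $U$. The latter information is kept by the index over a base of Mrozek, Reineck and Srzednicki~\cite{mrs}. The second is that continuation preserves the \emph{simple} homotopy type of the index. The third is that equilibria which lie in a hole of $U$ cannot cross $\partial U$.

We show that there are no other obstacles. We define a simple Conley index $h$ with values in a set $\cI(\inte U)$ which depends only on the homotopy type of $\inte U$. Our main result, Theorem~\ref{thm:main}, states that for every closed and bounded set $U$ the index and the Leray--Schauder degrees give a bijection
\[
\{\text{continuation classes of $\ls$-flows in $U$}\}\ \longrightarrow\ \cI(\inte U)\times\bigoplus_{\cB(U)}\Z ,
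\]
where $\cB(U)$ is the set of bounded components of the complement of $U$. Thus the continuation principle of~\cite{irssv} is replaced by a necessary and sufficient condition.

For strongly indefinite flows in a convex set it follows that the index of~\cite{gip} is a complete invariant, while the $E$-cohomological index is not, cf.\ Corollary~\ref{cor:convex} and Remark~\ref{rem:coh}. For general $U$ the failure of homotopy-theoretic indices to be complete is measured by the Whitehead group of $\inte U$, cf.\ Corollary~\ref{cor:wh}. Conley's original notion of continuation, in which the isolating neighborhood may move, is treated in Corollary~\ref{cor:moving}.

In Section~\ref{sec:prelim} we construct the index and state the theorem. In Section~\ref{sec:finite} we prove that two finite-dimensional isolated invariant sets have the same simple index if and only if they are related by continuation after contracting directions are added. There we adapt Mazur's argument for the stable equivalence of manifolds~\cite{mazur}. We do not settle the finite-dimensional question without stabilization. In Section~\ref{sec:proof} we use further directions of the Hilbert space to remove unwanted invariant sets, which turns continuations with moving neighborhoods into continuations in $U$. Section~\ref{sec:cons} contains the consequences. The topology that we need is collected in Appendix~\ref{app}.

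\section{Preliminaries}\label{sec:prelim}

\subsection{$\ls$-flows and continuation}
Let $\mH$ be an infinite-dimensional separable real Hilbert space. We fix a bounded selfadjoint invertible operator $L$ with an orthonormal basis of eigenvectors $e_1,e_2,\dots$. This is equivalent to the standing hypothesis of~\cite{irssv}. Let $E^\pm$ be the positive and negative spectral subspaces. Reversing time if necessary, we assume $\dim E^-=\infty$. We call $L$ \emph{strongly indefinite} if also $\dim E^+=\infty$.

A \emph{coordinate subspace} is the span $V$ of finitely many $e_j$. If $\dim E^+<\infty$ we require in addition that $V\supset E^+$. We write $P_V$ for the orthogonal projection, $d(V)=\dim (V\cap E^+)$, and $Y_V=Y\cap V$ for $Y\subset\mH$.

An \emph{$\ls$-vector field} is a globally Lipschitz field $F=L+K$ such that $K$ maps bounded sets to precompact sets. Orbits are defined on all of $\R$, and $\Inv(U,F)$ is the union of the orbits contained in $U$. We say that $F$ \emph{isolates} a closed and bounded set $U$ if $\Inv(U,F)\subset\inte U$.

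\begin{definition}
A \emph{family} $F_s=L+K_s$, $s\in[0,1]$, consists of $\ls$-vector fields with a common Lipschitz constant, such that $(s,x)\mapsto K_s(x)$ is continuous and maps bounded sets to precompact sets. If every $F_s$ isolates $U$, then $F_0$ and $F_1$ are \emph{related by continuation in $U$}. The set of equivalence classes $[F]$ is denoted by $\cC(U)$.
\end{definition}

\begin{remark}
Joint compactness in $(s,x)$ is the usual convention, cf.~\cite{gip,khandhawit}. It is left implicit in~\cite{irssv} and cannot be omitted. Suppose that $L=-\id$ on $E^-$, and let $v_s$, $s\in(0,1]$, be a path of unit vectors in $E^-$ tending weakly to $0$ as $s\to0$. The fields $F_s=L+2\langle\cdot,v_s\rangle v_s$ and $F_0=L$ generate a jointly continuous family of flows isolating the unit ball, but even the degree jumps at $s=0$.
\end{remark}

The following approximation lemma is well known, cf.~\cite{gip}.

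\begin{lemma}\label{lem:galerkin}
Let $F_s$ be a family, $U$ closed and bounded, and $O$ an open set containing all the sets $\Inv(U,F_s)$. For all sufficiently large coordinate subspaces $V$ and all $r,s\in[0,1]$,
\[
\Inv\bigl(U,\,L+(1-r)K_s+rP_VK_sP_V\bigr)\subset O .
\]
\end{lemma}

\begin{proof}
Otherwise there are $V_j\ni e_1,\dots,e_j$, parameters $r_j$ and $s_j\to s$, and corresponding orbits $x_j$ in $U$ with $x_j(0)\notin O$. Let $B\supset U$ be a ball centered at $0$, and let $Q_n$ be the projection onto the orthogonal complement of $e_1,\dots,e_n$. Then $\epsilon_n=\sup\{\|Q_nK_{s'}(x)\| : s'\in[0,1],\,x\in B\}$ tends to $0$. Variation of constants for bounded solutions gives $\|Q_nx_j(t)\|\le2\|L^{-1}\|\epsilon_n$. Hence the equicontinuous curves $x_j$ lie in one compact set. A subsequence converges locally uniformly to an orbit $x$ of $F_s$ in $U$ with $x(0)\notin O$, a contradiction.
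\end{proof}

In finite dimensions the same limit argument gives the following statement, in which $N^\epsilon$ is the closed $\epsilon$-neighborhood of $N$.
\begin{itemize}
\item[(U)] Let $G$ be a Lipschitz field, $N$ compact and $O$ a neighborhood of $\Inv(N,G)$. There is $\epsilon>0$ such that $\Inv(N^\epsilon,G')\subset O$ whenever $|G'-G|<\epsilon$ on $N^\epsilon$.
\end{itemize}
In particular $\Inv(N^\epsilon,G)=\Inv(N,G)$ for small $\epsilon$ if $G$ isolates $N$. The number $\epsilon$ can be chosen uniformly along a compact path of fields.

\subsection{Pairs over a space}
A \emph{pair over} a space $Y$ is a triple $(X,A,p)$, where $A\subset X$ are compact ANRs, possibly empty, and $p\colon X\to Y$ is continuous. We omit $p$ if it is an inclusion. A \emph{simple} map is a simple homotopy equivalence; its properties (S1)--(S4) are recalled in Appendix~\ref{app}.

\begin{definition}
Let $\cR(Y)$ be the set of classes $[X,A,p]$ under the equivalence relation generated by two moves.
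\begin{itemize}
\item[(M1)] $(X,A,p)\sim(X',A',p')$ if there is a map $f\colon(X,A)\to(X',A')$ such that $X\to X'$ and $A\to A'$ are simple and $p'f\simeq p$.
\item[(M2)] $(X,A,p)\sim(X',A',p')$ if $X'=X\cup A'$, $A=X\cap A'$ and $p=p'|_X$.
\end{itemize}
With $I=[-1,1]$, the \emph{suspension}
\[
\Sigma[X,A,p]=[X\times I,\ A\times I\cup X\times\partial I,\ p\circ\mathrm{pr}_X]
\]
is well defined by (S3). Let $\cS(Y)$ be the direct limit of $\cR(Y)\xrightarrow{\Sigma}\cR(Y)\xrightarrow{\Sigma}\cdots$. We write $\Sigma^{-d}\xi$ for the element given by $\xi$ in the $d$-th term, $d\geq0$. Put
\[
\cI(Y)=\begin{cases}\cS(Y)&\text{if $L$ is strongly indefinite,}\\ \cR(Y)&\text{otherwise.}\end{cases}
\]
Allowing all homotopy equivalences in (M1) gives quotients $\cR^h(Y)$ and $\cS^h(Y)$.
\end{definition}

These sets are homotopy functors of $Y$. By Lemma~\ref{lem:adjunction}, the map $[X,A]\mapsto X/A$ identifies $\cR(\pt)$ with the set of simple homotopy types of finite pointed complexes. Double suspensions are simply connected, so $\cS(\pt)=\cS^h(\pt)$ is the set of homotopy types of finite spectra.

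A \emph{domain} in a Euclidean space is a compact smooth submanifold with boundary of codimension zero. Let $\Omega\subset\mH$ be open. The maps and homotopies in a finite chain of moves over $\Omega$ have compact image, and on this image $P_V$ is linearly homotopic in $\Omega$ to the identity when $V$ is large. Hence
\begin{equation}\label{eq:colim}
\cR(\Omega)=\varinjlim_V\cR(\Omega_V)=\varinjlim_M\cR(M),
\end{equation}
where $M$ runs over the domains in the sets $\Omega_V$. The same holds for $\cR^h$.

\subsection{The simple index in finite dimensions}
Vector fields on a Euclidean space are from now on smooth and globally Lipschitz. Paths of fields are jointly continuous and uniformly Lipschitz. We write $x\cdot t$ for the flow of $G$, and $\dot u=du(G)$.

A \emph{system} in an open set $O$ is a pair $(G,S)$, where $S=\Inv(N,G)\subset\inte N$ for some compact $N\subset O$. If a path $G_s$ isolates a compact set $N\subset O$, we declare $(G_0,\Inv(N,G_0))$ and $(G_1,\Inv(N,G_1))$ equivalent. Systems are \emph{related by continuation in $O$} if they are joined by a finite chain of such equivalences. The class of $(G,S)$ depends only on the germ of $G$ at $S$, by linear interpolation. It is preserved by every compactly supported isotopy $\Phi_s$ of $O$, since a fixed neighborhood of $\Phi_{s_0}(S)$ isolates $\Phi_s(S)$ for $s$ near $s_0$.

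A \emph{block} is a compact set $N=\{x\in O' : u_1(x)\le0,\dots,u_k(x)\le0\}$, where the $u_i$ are smooth on an open set $O'$, with two properties. At each point of $N$ the differentials of the vanishing $u_i$ are independent. On each face $N\cap\{u_i=0\}$, either $\dot u_i<0$ everywhere or $\dot u_i>0$ everywhere. The union of the faces of the second kind is the exit set $N^-$. By transversality, the forward and backward exit times from $N$ are continuous where they are finite.

The existence of blocks goes back to~\cite{conleyeaston,wilsonyorke}. We need the following version.

\begin{lemma}\label{lem:block}
Let $N_1,N_2$ be compact isolating neighborhoods of $S$. There is a block $N'=\{u\le0,\,v\le0\}\subset\inte N_1\cap\inte N_2$ for $S$, with entrance face $\{u=0\}$ and exit face $\{v=0\}$, such that every orbit arc in $N_1$ or in $N_2$ with endpoints in $N'$ lies in $N'$.
\end{lemma}

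\begin{proof}
Put $J^T(N)=\{x : x\cdot[-T,T]\subset N\}$. Choose a compact neighborhood $N_0\subset\inte N_1\cap\inte N_2$ of $S$, and $T>0$ such that $J^T(N_i)\subset\inte N_0$ for $i=1,2$. Let $\chi\ge0$ be smooth with zero set $N_0$, and set
\[
u_0(x)=\int_{-T}^0e^{t}\chi(x\cdot t)\,dt,\qquad v_0(x)=\int_0^Te^{-t}\chi(x\cdot t)\,dt .
\]
On $N_0$ we have $\dot u_0\le-u_0$ and $\dot v_0\ge v_0$. The common zero set of $u_0$ and $v_0$ is $J^T(N_0)$, which lies in the interior of $J^T(N_1)\cap J^T(N_2)$. For a regular value $(a,b)$ of $(u_0,v_0)$ with small $a,b>0$, the set $N'=\{x\in N_0 : u_0\le a,\ v_0\le b\}$ is therefore a block for $S$ contained in $J^T(N_1)\cap J^T(N_2)$. An arc in $N_i$ with endpoints in $N'$ lies in $J^T(N_i)\subset N_0$. Along it $u_0$ and $v_0$ are monotone, so it lies in $N'$.
\end{proof}

\begin{proposition}\label{prop:index}
Let $(G,S)$ be a system in $O$ and $N\subset O$ a block for $S$. The class $h(G,S)=[N,N^-]\in\cR(O)$ does not depend on $N$ and is invariant under continuation in $O$. For the field $(G\oplus\lambda)(x,z)=(G(x),\lambda z)$ on $O\times\R$,
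\begin{equation}\label{eq:product}
h(G\oplus\lambda,S\times0)=\begin{cases}h(G,S)&\text{if }\lambda<0,\\ \Sigma h(G,S)&\text{if }\lambda>0.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:block} it suffices to compare $N$ with a block $N'\subset\inte N$ as in that lemma. Denote its entrance and exit faces by $N'^+$ and $N'^-$. By a \emph{segment} we mean a maximal orbit arc in $N$. A segment which is defined for unbounded times accumulates on $S$, and so meets $\inte N'$. Each segment meets $N'$ in a connected set of times. Hence the orbit of a point of $N'^-$ leaves $N$ in finite positive time without returning to $N'$. The same holds for $N'^+$ in backward time.

Let $Q$ be the union of the segments which meet $N'$. Then $Q$ is $N'$ with two collars $N'^\pm\times[0,1]$ attached, and $D=Q\cap N^-$ is a copy of $N'^-$. Collapsing the collars along the flow gives a map $(Q,D)\to(N',N'^-)$. It has contractible point inverses, is a homeomorphism on $D$, and is homotopic in $N$ to the inclusion of $Q$. By (S2), (M1) and (M2),
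\[
[N',N'^-]=[Q,D]=[Q\cup N^-,N^-].
\]

Let $D'$ be the closure of $N^-\setminus D$. The flow maps a neighborhood of $N'^-$ in the hypersurface $\{v=0\}$ homeomorphically onto an open subset of $N^-$. So $D\cap D'$ is a copy of the manifold $N'^+\cap N'^-$, and $D'$ is an ANR. All segments ending in $D'$ have finite length, and their union $Y$ is homeomorphic to $\{(y,t) : y\in D',\ 0\le t\le\sigma(y)\}$ for a continuous function $\sigma\ge0$. The set $Y_0=Y\cap(Q\cup N^-)$ consists of $D'$ and the segments ending in $D\cap D'$. Both $Y$ and $Y_0$ are compact ANRs which project to $D'$ with contractible point inverses, so $Y_0\subset Y$ is simple. By (S3), so is $Q\cup N^-\subset Q\cup N^-\cup Y=N$. Thus $[N,N^-]=[N',N'^-]$.

Next, let a path $G_s$ isolate $N_0$, and let $N\subset\inte N_0$ be a block for $\Inv(N_0,G_{s_0})$. For $s$ near $s_0$ it is a block for $G_s$ with the same exit set, and it contains $\Inv(N_0,G_s)$ by (U). So the index is locally constant in $s$. Finally, \eqref{eq:product} follows from the block $N\times[-\eta,\eta]$, where $\eta>0$ is arbitrary.
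\end{proof}

\subsection{The simple Conley index of an $\ls$-flow}
Let $U\subset\mH$ be closed and bounded and put $\Omega=\inte U$. For a field $G$ on a coordinate subspace $V$, let $\hat G=G\oplus L|_{V^\perp}$. For $W\supset V$ let $G^W=\hat G|_W$. We call $\hat G$ a field of \emph{finite type}. Its bounded orbits lie in $V$, so $\Inv(U,\hat G)=\Inv(U_V,G)$.

By Lemma~\ref{lem:galerkin}, followed by mollification and (U), every class in $\cC(U)$ contains a field of finite type.

\begin{definition}
Let $\hat G\in[F]$ be of finite type and $S=\Inv(U_V,G)$. The \emph{simple Conley index} $h(F,U)\in\cI(\Omega)$ is $\Sigma^{-d(V)}h(G,S)$ if $L$ is strongly indefinite, and $h(G,S)$ otherwise.
\end{definition}

This depends only on $[F]$. Indeed, by \eqref{eq:product} it is unchanged when $G$ is replaced by $G^W$. If a family $F_s$ joins $\hat G_0$ to $\hat G_1$, then for large $W$ the fields $P_WF_s|_W$ join $G_0^W$ to $G_1^W$, and their invariant sets in $U_W$ lie in $\Omega_W$ by Lemma~\ref{lem:galerkin}. After mollifying this path we apply Proposition~\ref{prop:index}.

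Let $\cB(U)$ be the set of bounded components of $\mH\setminus U$. If $F$ isolates $U$, it has no zeros on $\partial U$. So for $O\in\cB(U)$ the Leray--Schauder degree $\deg(F,O)$ of $L^{-1}F$ on $O$ is defined, and it depends only on $[F]$. Closed and bounded sets of zeros of $F$ are compact, so only finitely many of these degrees are non-zero.

\begin{theorem}[Classification Theorem]\label{thm:main}
For every closed and bounded set $U\subset\mH$, the map
\[
\cC(U)\longrightarrow\cI(\inte U)\times\bigoplus_{O\in\cB(U)}\Z,\qquad [F]\longmapsto\bigl(h(F,U),\,(\deg(F,O))_O\bigr),
\]
is a bijection.
\end{theorem}

\section{A stable converse in finite dimensions}\label{sec:finite}

In this section $O\subset\R^n$ is open and $n\ge1$. The \emph{$k$-fold stabilization} of a system $(G,S)$ in $O$ is the system $(G\oplus(-\id),S\times0)$ in $O\times\R^k$. Stabilization respects continuation.

\begin{theorem}\label{thm:finite}
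Two systems in $O$ have the same index in $\cR(O)$ if and only if their $k$-fold stabilizations are related by continuation in $O\times\R^k$ for some $k$. One can take $k=n+4$.
\end{theorem}

We first describe systems by domains. A \emph{nested pair} $(R,M)$ in $O$ consists of domains with $M\subset\inte R$ and $R\subset O$. The fields which point strictly into $R$ along $\partial R$, and strictly into $M$ along $\partial M$, form a non-empty convex set. For each of them $R\setminus\inte M$ is a block with exit set $\partial M$. So they determine one continuation class $\langle R,M\rangle$, whose index is $[R,M]$ by (M2). This class is unchanged by compactly supported isotopies of $O$.

For each domain $Y$ we fix a smooth function $g$ with regular value $0$ and $Y=\{g\le0\}$. For $a>0$ we form the domain
\[
Y(a)=\{(x,y)\in\R^n\times\R^l : g(x)+|y|^2/a^2\le0\}.
\]
The projection $Y(a)\to Y$ has discs and points as fibers. The boundary of $Y(a)$ is $Y\times S^{l-1}$ with the spheres over $\partial Y$ collapsed. Hence for $l\ge3$ the inclusion $\partial Y(a)\subset Y(a)$ is bijective on $\pi_0$ and $\pi_1$.

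\begin{lemma}\label{lem:thick}
If $M(b)\subset\inte R(a)$, the $l$-fold stabilization of $\langle R,M\rangle$ is $\langle R(a),M(b)\rangle$.
\end{lemma}

\begin{proof}
Let $G$ represent $\langle R,M\rangle$ and let $R=\{g\le0\}$. On $\partial R(a)$ the derivative of $g+|y|^2/a^2$ along $G\oplus(-c\,\id)$ equals $\dot g+2cg$. Since $\dot g<0$ near $\partial R$, this is negative for large $c$. The same applies to $M(b)$. Bounded orbits lie in $\{y=0\}$, so the invariant set in $R(a)\setminus\inte M(b)$ is the original one. Changing $c>0$ is a continuation.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $(G,S)$ be a system and $M=\{m\le0\}\subset O$ a domain with $S\subset\inte M$. Put $M_*=\{(x,z) : m(x)+z^2\le0\}$. Then the $1$-fold stabilization of $(G,S)$ belongs to $\langle R,M_*\rangle$ for some domain $R\subset O\times\R$.
\end{lemma}

\begin{proof}
Let $N=\{u\le0,\,v\le0\}\subset\inte M$ be a block as in Lemma~\ref{lem:block}. Choose $\delta>0$ so small that
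\[
\delta<\sqrt{-m}\ \text{ on }N,\qquad v<-\delta\ \text{ on }S,\qquad \dot v>\delta\ \text{ on }N\cap\{v\ge-2\delta\}.
\]
Let $w$ be a smooth function equal to $v+\delta-\sqrt{-m}$ near $N$, and put
\[
M_w=\{m(x)+(z-w(x))^2\le0\},\qquad N_*=N\times[-\tfrac\delta2,\tfrac\delta2].
\]
Over a neighborhood of $N$, the domain $M_w$ is given by $v+\delta-2\sqrt{-m}\le z\le v+\delta$. Thus $M_w$ misses $S\times0$ and contains $N^-\times[-\frac\delta2,\frac\delta2]$ in its interior. On $N_*\cap\partial M_w$ we have $z=v+\delta$, and the derivative of $v+\delta-z$ along $G\oplus(-1)$ is $\dot v+z>0$. A partition of unity gives a field $\Gamma$, compactly supported in $O\times\R$, which equals $G\oplus(-1)$ near $N_*$ and points strictly into $M_w$ along all of $\partial M_w$.

For the flow of $\Gamma$, the compact set $T=M_w\cup N_*$ satisfies $T\cdot t\subset\inte T$ for $t>0$. We enlarge it to a domain. Let $\beta$ be a smooth function with values in $[0,1]$, equal to $1$ on $T$ and supported in $T\cdot(-1)$. Set
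\[
g(p)=\int_0^3\beta(p\cdot t)\,dt,\qquad R_w=\{g\ge\tfrac32\}.
\]
If $p\cdot3\notin T$ then $g(p)\le1$, and if $\beta(p)>0$ then $g(p)\ge2$. Hence $\dot g(p)=\beta(p\cdot3)-\beta(p)=1$ whenever $g(p)=\frac32$. So $R_w$ is a domain into which $\Gamma$ points, $T\subset\inte R_w$, and $R_w\cdot3\subset T$.

An orbit in $R_w\setminus\inte M_w$ lies in $T$ and misses $M_w$. It therefore lies in $N_*$, and hence in $S\times0$. Thus $(\Gamma,S\times0)$ represents $\langle R_w,M_w\rangle$. Finally, the shear $(x,z)\mapsto(x,z-sw(x))$, cut off outside a large compact subset of $O\times\R$, moves $M_w$ to $M_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If the stabilizations are related, the indices agree by Proposition~\ref{prop:index}. Suppose conversely that $h(G_0,S_0)=h(G_1,S_1)$. We proceed in four steps.

\emph{Step 1.} The equality is given by a finite chain of moves between two blocks. Choose a domain $M\subset O$ whose interior contains these blocks and the images of all maps and homotopies in the chain. We may replace $O$ by the union of $M$ and an open collar. Then there is a strong deformation retraction $q$ of $O'=O\times\R$ onto $M_*$.

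By Lemma~\ref{lem:normal} the $1$-fold stabilizations belong to classes $\langle R_i,M_*\rangle$, $i=0,1$. By Proposition~\ref{prop:index}, $[R_0,M_*]=[R_1,M_*]$ in $\cR(O')$. We apply $q$ and Lemma~\ref{lem:adjunction}. This gives a simple map $f\colon R_0\to R_1$ which is the identity on $M_*$ and satisfies $qf\simeq q$ rel $M_*$. As a map into $O'$, $f$ is therefore homotopic rel $M_*$ to the inclusion.

\emph{Step 2.} Let $M^+\subset\inte R_0\cap\inte R_1$ be the union of $M_*$ and a closed collar. By homotopy extension and smoothing we obtain a smooth homotopy $f_s\colon R_0\to O'$, stationary on $M^+$, such that $f_0$ is the inclusion, $f_1(R_0)\subset\inte R_1$, and $f_1\colon R_0\to R_1$ is simple. Put $l=n+3$. Let $\beta\ge0$ be smooth with zero set $M^+$, and define
\[
\theta\colon R_0\to\R\times\R^{n+1}\times\R=\R^l,\qquad\theta(x)=(\beta(x),\beta(x)x,0).
\]
The map $\theta$ vanishes exactly on $M^+$ and is an injective immersion off $M^+$. Hence the maps $x\mapsto(x,s\theta(x))$, followed by the maps $x\mapsto(f_s(x),\theta(x))$, form an isotopy of embeddings $R_0\to O'\times\R^l$ which is stationary on $M^+$. It extends to a compactly supported isotopy $\Phi_s$ of $O'\times\R^l$ which is stationary near $M_*\times0$.

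\emph{Step 3.} Choose $a_1$ so large that $\Phi_1(R_0\times0)\subset\inte R_1(a_1)$. Then choose $a_0$ so small that $\Phi_1(R_0(a_0))\subset\inte R_1(a_1)$, and write
\[
A_0=\Phi_1(R_0(a_0)),\qquad A_1=R_1(a_1),\qquad C=A_1\setminus\inte A_0 .
\]
We claim that $C$ is a product cobordism. The composite $R_0\to A_0\subset A_1\to R_1$ is $f_1$. Its two outer maps are simple by (S1) and (S2), so $A_0\subset A_1$ is simple.

Both inclusions $\partial A_i\subset A_i$ are bijective on $\pi_0$ and $\pi_1$. By van Kampen's theorem the same holds for $C\subset A_1$, and hence for both inclusions $\partial A_i\subset C$. Excision in the universal covers shows that $\partial A_0\subset C$ is a homotopy equivalence. By the sum formula its torsion corresponds to that of $A_0\subset A_1$, so it vanishes. By Poincar\'e--Lefschetz duality $\partial A_1\subset C$ is a homotopy equivalence as well. Since $\dim C=2n+4\ge6$, the $s$-cobordism theorem, applied to each component, proves the claim.

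\emph{Step 4.} Choose $b$ so small that $M_*(b)\subset\inte R_0(a_0)$ and $\Phi_s$ fixes $M_*(b)$. The product structure on $C$ gives an isotopy which fixes $M_*(b)$ and carries $A_0$ to $A_1$. Therefore
\[
\langle R_0(a_0),M_*(b)\rangle=\langle A_0,M_*(b)\rangle=\langle R_1(a_1),M_*(b)\rangle .
\]
By Lemma~\ref{lem:thick}, the outer terms are the classes of the $(n+4)$-fold stabilizations of the given systems.
\end{proof}

\begin{proposition}\label{prop:realize}
Every element of $\cR(O)$ is the index of a system in $O\times\R^k$ for some $k$.
\end{proposition}

\begin{proof}
By (S4) we may start from a polyhedral pair $(X,A,p)$ with $p$ piecewise linear. Combining $p$ with a piecewise linear embedding $X\to\R^k$, we may assume that $X\subset O\times\R^k$. Take a smooth regular neighborhood $R$ of $X$, and then a smooth regular neighborhood $M\subset\inte R$ of $A$. The index of $\langle R,M\rangle$ is $[R,M]=[X,A]$.
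\end{proof}

\section{Proof of the Classification Theorem}\label{sec:proof}

Theorem~\ref{thm:finite} produces continuations with moving isolating neighborhoods, and says nothing about the rest of $U$. The first two lemmas deal with this problem. Fix a closed ball $B$ of radius $\rho$ centered at $0$ with $U\subset\inte B$, and put
\[
\Omega=\inte U,\qquad\Theta=\inte B\setminus\partial U .
\]

Let $(G,S)$ be a system in $\Theta_V$, and let $N\subset N'$ be compact isolating neighborhoods of $S$ in $V$. Write $d_N=\min\{1,\dist(\cdot,N)\}$. Choose two basis vectors $e,e'\perp V$. A map $\chi=\chi_1e+\chi_2e'$ on $V$ is \emph{admissible} if the functions $\chi_i\ge0$ are Lipschitz, vanish on $N$, and satisfy $\chi_1+\chi_2\ge d_{N'}$ on $B_V$. Consider the $\ls$-vector fields
\[
F_{\chi,r}=\hat G+r\,\chi\circ P_V,\qquad r\ge0 .
\]

\begin{lemma}\label{lem:penalty}
For all large $r$ and all admissible $\chi$ we have $\Inv(B,F_{\chi,r})=S$. In particular $F_{\chi,r}$ isolates $U$. Its class $c(G,S)\in\cC(U)$ depends only on the continuation class of $(G,S)$ in $\Theta_V$, and $c(G^W,S)=c(G,S)$ for $W\supset V$.
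\end{lemma}

\begin{proof}
Consider an orbit in $B$. Its $V$-component $x$ solves $\dot x=G(x)$. Its $e$-coordinate $z$ solves $\dot z=\lambda z+r\chi_1(x)$, where $Le=\lambda e$, and similarly for $e'$. Integrating these two equations gives
\[
r\int_t^{t+1}d_{N'}(x(t'))\,dt'\le2(2+\|L\|)\rho\qquad\text{for all }t .
\]
Since $|\dot x|\le\max_{B_V}|G|$, it follows that $\sup_t\dist(x(t),N')\le\epsilon(r)$, where $\epsilon(r)\to0$ as $r\to\infty$. By (U), for large $r$ the curve $x$ lies in $S$. Then $\chi(x)=0$, so the $V^\perp$-component is a bounded solution of $\dot y=Ly$, and it vanishes. Thus $\Inv(B,F_{\chi,r})=S$, and this set misses $\partial U$.

The admissible maps form a convex set which contains $d_Ne$, $d_Ne'$ and $d_{N'}e$. The intersection of two isolating neighborhoods of $S$ is again one. So the class is independent of $r$, $\chi$, $e$, $e'$, $N$ and $N'$. If a path $G_s$ isolates $N=N'\subset\Theta_V$, the estimate is uniform in $s$, which gives invariance under continuation.

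Finally let $W\supset V$ and take $e,e'\perp W$. Let $D$ be the ball of radius $\rho$ in the orthogonal complement of $V$ in $W$. The map $(d_N\circ P_V)e$ is admissible for $G^W$ and the isolating neighborhood $N\times D$. It yields the same field on $\mH$ as $d_Ne$.
\end{proof}

Small values of $r$ need not give fields that isolate $U$, because an orbit outside $U$ may be pushed through $U$. We avoid this by first inserting thin spikes, in the spirit of Wilson's plugs~\cite{wilson}.

\begin{lemma}\label{lem:spike}
Let $\hat G$ isolate $U$ and let $S=\Inv(U,\hat G)$. Suppose that the zeros of $G$ in $B_V\setminus U$ are hyperbolic and form a finite set $Z\subset\inte B$. Then $[\hat G]=c(G,S\cup Z)$.
\end{lemma}

\begin{proof}
The pair $(G,S\cup Z)$ is a system in $\Theta_V$. Let $N$ be an isolating neighborhood of $S\cup Z$. The compact set $C=B_V\setminus\inte N$ contains no zeros of $G$, and every orbit in $B_V$ outside $S\cup Z$ meets $C$. Let $D$ be the unit disc of dimension $\dim V-1$. Choose embedded flow boxes
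\[
\Psi_i\colon D\times[-\tau_i,\tau_i]\to V\setminus(S\cup Z),\qquad\Psi_i(w,t)=\Psi_i(w,0)\cdot t,\qquad i=1,\dots,k,
\]
such that the images of $\frac12D\times[-\tau_i,\tau_i]$ cover $C$.

By (U) there is $\epsilon>0$ with $\Inv((U_V)^\epsilon,G)=S$. Choose $0<\tau\le\min\tau_i$ with $\tau\max_{B_V}|G|\le\epsilon$, and $0<\eta<\tau/(4k)$. Let $g_i\ge0$ be smooth, supported in the slab $\Psi_i(D\times[-\eta,\eta])$, and equal to $1$ on $\Psi_i(\frac12D\times0)$. Put $g=\sum g_i$. Two crossings of $\Psi_i(D\times0)$ by an orbit are at least $2\tau_i$ apart in time. So during a time interval of length $\tau$, an orbit spends time at most $2\eta$ in each slab. Hence:
\begin{enumerate}[(a)]
\item $g=0$ near $S\cup Z$;
\item along every orbit, $g$ has a zero in each time interval of length $\tau$;
\item every orbit which meets $C$ contains a point where $g\ge1$.
\end{enumerate}

Let $e\perp V$ be a basis vector with eigenvalue $\lambda$. On $W=V\oplus\R e$ define
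\[
G_r(x,z)=\bigl(G(x),\ \lambda z+r(\dot g(x)-\lambda g(x))\bigr),\qquad r\ge0 .
\]
Along an orbit, $\zeta=z-rg(x)$ solves $\dot\zeta=\lambda\zeta$. So the bounded orbits are the curves $(x(t),rg(x(t)))$, where $x$ is a bounded orbit of $G$. If such a curve lies in $U$, then $x$ lies in $B_V$, and $x(t)\in U_V$ whenever $g(x(t))=0$. By (b), $x$ lies in $(U_V)^\epsilon$, hence in $S$. Thus every $\hat G_r$ isolates $U$, and $[\hat G_r]=[\hat G]$.

Fix $r>\rho$. By (a) and (c), $\Inv(B_W,G_r)=S\cup Z$. Let $\chi$ be admissible for $(G_r,S\cup Z)$. For \emph{every} $r'\ge0$, an orbit of $\hat G_r+r'\chi\circ P_W$ in $B$ projects to an orbit of $G_r$ in $B_W$, and therefore lies in $S\cup Z$. Hence $[\hat G_r]=c(G_r,S\cup Z)$. Since $G_r=G^W$ near $S\cup Z$, Lemma~\ref{lem:penalty} shows that this class is $c(G,S\cup Z)$.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $F_0,F_1$ isolate $U$ and have the same degree on every $O\in\cB(U)$. Then there are fields $G_0,G_1$ on one coordinate subspace $V$, with $\hat G_i\in[F_i]$, which satisfy the hypothesis of Lemma~\ref{lem:spike} with the same set $Z$ and agree near $Z$.
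\end{lemma}

\begin{proof}
Start with representatives of finite type on one $V$ with $\dim V\ge2$. Changing $G_i$ outside $U_V$ does not change the class of $\hat G_i$. So we may assume that $G_i=L$ outside a compact set. There are no zeros on $\partial U$, so the zeros of $G_0$ and $G_1$ outside $U$ form a compact set $Z'$. It meets only finitely many components of $V\setminus U$, and it is unchanged when $V$ is enlarged.

Paths in the open set $\mH\setminus U$ can be projected into large coordinate subspaces. After enlarging $V$ we may therefore assume the following. For each component $O$ of $\mH\setminus U$ which meets $Z'$, the set $Z'\cap O$ lies in one component $Y_O$ of $O_V$, and $Y_O$ is unbounded if $O$ is.

If $O$ is bounded, then $O\subset\inte B$, and the Brouwer degree
\[
\deg(G_i,Y_O)=(-1)^{\dim(V\cap E^-)}\deg(F_i,O)
\]
does not depend on $i$. Choose finitely many points of $Y_O$, and germs of hyperbolic zeros at these points, with this total degree. If $O$ is unbounded, make such a choice for each $i$ separately, with all points outside $B$.

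Take a connected domain in $Y_O$ whose interior contains the chosen points and $Z'\cap O$, and remove small balls around the chosen points. On the boundary of the remaining set, $G_i$ and the chosen germs define a map to $V\setminus0$ of total degree zero. By Hopf's theorem it extends without zeros. So $G_i$ can be changed on a compact subset of $Y_O$ in such a way that its zeros in $Y_O$ are exactly the chosen ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Injectivity.} Let $F_0,F_1$ have the same invariants. Take $G_0,G_1,Z$ as in Lemma~\ref{lem:zeros} and put $S_i=\Inv(U,\hat G_i)$. The conclusions of that lemma persist when $V$ is enlarged. By \eqref{eq:product}, \eqref{eq:colim} and the definition of $\cI(\Omega)$, we can enlarge $V$ until
\[
h(G_0,S_0)=h(G_1,S_1)\quad\text{in }\cR(\Omega_V).
\]

Theorem~\ref{thm:finite} gives a chain of continuations in $\Omega_V\times\R^k$ between the $k$-fold stabilizations. Identify $\R^k$ with the span of $k$ basis vectors in $E^-\cap V^\perp$, and put $W=V\oplus\R^k$. The finitely many isolating neighborhoods in the chain are compact. Conjugation by $(x,y)\mapsto(x,\eta y)$, with $\eta$ small, moves them into $\Omega_W$ and fixes the two ends of the chain. On $\R^k$ we join $-\id$ to $L$ linearly. Thus $(G_0^W,S_0)$ and $(G_1^W,S_1)$ are related by continuation in $\Omega_W$.

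Let $\beta$ be a cutoff function on $W$ which equals $1$ near $Z$, and whose compact support misses $U$ and lies in the set where $G_0^W=G_1^W$. Replace each field $\Gamma$ in the chain by $(1-\beta)\Gamma+\beta G_0^W$, and add a fixed small neighborhood of $Z$ to each isolating neighborhood. This relates $(G_0^W,S_0\cup Z)$ to $(G_1^W,S_1\cup Z)$ in $\Theta_W$. By Lemmas~\ref{lem:penalty} and~\ref{lem:spike},
\[
[F_0]=c(G_0^W,S_0\cup Z)=c(G_1^W,S_1\cup Z)=[F_1].
\]

\emph{Surjectivity.} Let $\xi\in\cI(\Omega)$ and integers $n_O$, almost all zero, be given. Choose $V$ so large that it meets every $O$ with $n_O\ne0$, and that $\xi=\Sigma^{-d(V)}\xi'$ for some $\xi'\in\cR(\Omega_V)$; the desuspension is omitted if $\dim E^+<\infty$. By Proposition~\ref{prop:realize} and rescaling, $\xi'$ is the index of a system $(G,S)$ in $\Omega_W$, where $W=V\oplus\R^k$ and $\R^k\subset E^-$. Note that $d(W)=d(V)$.

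Choose a finite set $Z\subset W$ with $|n_O|$ points in each $O\in\cB(U)$. Change $G$ near $Z$ so that these points are hyperbolic zeros, each contributing the sign of $n_O$ to $\deg(\cdot,O)$. Apply Lemma~\ref{lem:penalty} to $(G,S\cup Z)$ with a smooth admissible $\chi$, which exists if $N\subset\inte N'$. The resulting field $F$ is of finite type, satisfies $\Inv(B,F)=S\cup Z$, and equals $\hat G$ near this set. Hence $h(F,U)=\xi$ and $\deg(F,O)=n_O$ for all $O$.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Convex isolating neighborhoods}

\begin{corollary}\label{cor:convex}
Let $U$ have contractible interior and connected complement; for instance, let $U$ be convex with non-empty interior.
\begin{enumerate}[(i)]
\item If $L$ is strongly indefinite, the index of~\cite{gip} is a bijection from $\cC(U)$ to the set of homotopy types of finite spectra. A field can be continued to one with empty invariant set in $U$ if and only if the integral cohomology of its index vanishes.
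\item If $\dim E^+<\infty$, then $\cC(U)$ is in bijection with the set of simple homotopy types of finite pointed complexes.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\cB(U)=\varnothing$ and $\cI(\inte U)=\cI(\pt)$. The image of $h$ in $\cS(\pt)$ is the desuspended Conley index of a finite-dimensional approximation, which is the index of~\cite{gip}. A finite spectrum is trivial if and only if its integral cohomology vanishes. The trivial index is attained by $L+v$ for a large constant vector $v$, and this field has no orbit in $U$.
\end{proof}

\begin{remark}\label{rem:coh}
For a field of finite type, the $E$-cohomological index is the cohomology of $N/N^-$ up to a shift of degree, cf.~\cite[Section~5]{irssv}. So it is determined by $h$. It is not a complete invariant even in a ball: the classes corresponding to $\mathbb{CP}^2$ and $S^2\vee S^4$ have the same cohomology groups for all coefficients, but are distinguished by $Sq^2$.
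\end{remark}

\subsection{Whitehead torsion}
Let $\Wh(\Omega)$ be the direct sum of the Whitehead groups of the fundamental groups of the components of $\Omega$. We call the image of $h(F,U)$ in $\cS^h(\Omega)$ the \emph{homotopy index}. It is the stable form of the index over a base of~\cite{mrs}.

\begin{corollary}\label{cor:wh}
Let $L$ be strongly indefinite and $\Omega=\inte U$. The homotopy index and the degrees determine the continuation class if and only if $\Wh(\Omega)=0$. The classes with trivial homotopy index and prescribed degrees are in bijection with $\Wh(\Omega)$. Exactly one of them contains a field with empty invariant set in $U$.
\end{corollary}

\begin{proof}
By \eqref{eq:colim}, (S4) and Lemma~\ref{lem:adjunction}, we may represent classes by finite complexes $X_M\supset M$ which retract onto a domain $M$. Suspension shifts the cellular chain complex of $(X_M,M)$ by one. After three suspensions $M\subset X_M$ is bijective on $\pi_0$ and $\pi_1$. The torsion of an equivalence as in Lemma~\ref{lem:adjunction} then lies in $\Wh(M)$, and by the sum formula it is natural under enlarging $M$. Since $\Wh(\Omega)=\varinjlim\Wh(M)$, the map $\cS(\Omega)\to\cS^h(\Omega)$ is injective if $\Wh(\Omega)=0$.

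The fiber over the trivial element consists of the classes $\Sigma^{-d}[X_M,M,r]$ for which $M\subset X_M$ is a homotopy equivalence. Let $\tau(X_M)\in\Wh(M)$ be its torsion. Every value occurs, and suspension changes the sign. For two such complexes, every equivalence which is the identity on $M$ has torsion $\tau(X'_M)-\tau(X_M)$, and $X_M\to M\subset X'_M$ is such an equivalence compatible with the retractions. So $(-1)^d\tau(X_M)$ identifies the fiber with $\Wh(\Omega)$. The first two assertions now follow from Theorem~\ref{thm:main}.

An empty invariant set has trivial simple index. Conversely, the trivial simple index is realized with any degrees by taking $S=\varnothing$ in the proof of surjectivity.
\end{proof}

For example, let $U$ be a closed tubular neighborhood in $\mH$ of a lens space with fundamental group $\Z/5$. Since $\Wh(\Z/5)\cong\Z$, there are infinitely many continuation classes in $U$ with trivial homotopy index and vanishing degrees, all of whose members have a non-empty invariant set.

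Torsion also matters in finite dimensions. The lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent but not simply homotopy equivalent~\cite{cohen}. Realize them as attractors in $\R^n$, with tubular neighborhoods as blocks. They have the same Conley index, but by Proposition~\ref{prop:index} they are not related by continuation, even after contracting directions are added.

\subsection{Moving isolating neighborhoods}
Let $\Omega\subset\mH$ be any open set. Consider pairs $(F,S)$, where $F$ isolates some closed and bounded $U\subset\Omega$ and $S=\Inv(U,F)$. Continuation in the sense of Conley is the equivalence relation on such pairs generated by continuations in all these sets $U$.

\begin{corollary}\label{cor:moving}
The simple index is a bijection from the set of these equivalence classes to $\cI(\Omega)$. In particular, for strongly indefinite $L$, two isolated invariant sets of $\ls$-flows are related by continuation in $\mH$ in the sense of Conley if and only if their indices in the sense of~\cite{gip} agree.
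\end{corollary}

\begin{proof}
By Lemma~\ref{lem:galerkin}, the image of $h(F,U)$ in $\cI(\Omega)$ depends only on $(F,S)$, and each class has a representative of finite type. A path $G_s$ which isolates a compact set $N\subset\Omega_V$ gives a family $\hat G_s$ which isolates $N\times D\subset\Omega$, where $D$ is a small closed ball in $V^\perp$. Now apply Theorem~\ref{thm:finite} and Proposition~\ref{prop:realize} as in the proof of Theorem~\ref{thm:main}, without the set $Z$.
\end{proof}

\appendix
\section{Simple homotopy theory}\label{app}

For compact polyhedra we refer to~\cite{cohen}. The theory was extended to compact metric ANRs by Chapman and West~\cite{chapman1,chapman2,west}. A homotopy equivalence of compact ANRs is \emph{simple} if its product with the identity of the Hilbert cube is homotopic to a homeomorphism. For polyhedra this is equivalent to the vanishing of its Whitehead torsion. We use the following facts about compact ANRs.
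\begin{itemize}
\item[(S1)] A map homotopic to a simple map is simple. If two of the maps $f$, $g$, $gf$ are simple, so is the third.
\item[(S2)] A surjection with contractible point inverses is simple.
\item[(S3)] (Sum theorem.) A map of diagrams $(M\leftarrow A\subset X)\to(M'\leftarrow A'\subset X')$ which is simple on each term induces a simple map $M\cup_AX\to M'\cup_{A'}X'$. The same holds with ``homotopy equivalence'' in place of ``simple''.
\item[(S4)] Every compact ANR is the target of a simple map from a compact polyhedron. Passing to a simplicial mapping cylinder, every pair is related by (M1) to a polyhedral pair.
\end{itemize}
Adjunction spaces of compact ANRs are ANRs, and two compact sets are ANRs if their union and intersection are~\cite{borsuk}.

We also use two results on manifolds. The \emph{$s$-cobordism theorem} states that a compact smooth cobordism of dimension at least $6$ is a product if both boundary inclusions are homotopy equivalences and one of them is simple~\cite{kervaire}. By~\cite{hirsch}, a compact polyhedron in Euclidean space has arbitrarily small \emph{smooth regular neighborhoods}. These are domains into which the inclusion of the polyhedron is simple.

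For a pair $(X,A,p)$ over a compact ANR $M$, let $X_M=M\cup_{p|_A}X$, and let $r\colon X_M\to M$ be the retraction induced by $p$.

\begin{lemma}\label{lem:adjunction}
Two pairs over $M$ have the same class in $\cR(M)$ if and only if there is a simple map $f\colon X_M\to X'_M$ with $f|_M=\id$ and $r'f\simeq r$ rel $M$. The same holds for $\cR^h(M)$ and homotopy equivalences.
\end{lemma}

\begin{proof}
The inclusions of $M$ are cofibrations, so such a map $f$ has a homotopy inverse rel $M$. Hence the existence of $f$ is an equivalence relation. The move (M2) does not change $(X_M,r)$. Consider a move (M1), given by a map $g$ and a homotopy $H$ from $p$ to $p'g$. It factors as
\[
(X,A,p)\to(X\times[0,1],A\times[0,1],H)\leftarrow(X,A,p'g)\to(X',A',p'),
\]
where each arrow commutes strictly with the maps to $M$. By (S3), each arrow induces a simple map of adjunction spaces which fixes $M$ and commutes with the retractions.

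Conversely, attach the mapping cylinder of $p|_A$ to $X$ by (M2), and collapse it onto $M$ by (S2) and (M1). This shows that $[X,A,p]=[X_M,M,r]$, and $f$ is then a move (M1).
\end{proof}

\end{document}
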